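\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{{C\ell}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\DL}{\partial_L}
\newcommand{\DB}{\overline{\partial}_L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Integrability by compensation for the Dirac Equation without a Change of Gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We give a short proof of the theorem of Da Lio, Rivi\`ere and Wettstein on the higher integrability of $L^{m/(m-1)}$ solutions of a critical Dirac equation in dimensions $m=3,4$. Their gauge construction is replaced by a scalar differential inequality for the adjoint equation. The proof applies in every dimension $m\ge 3$ to potentials in the Lorentz space $L^{(m,2)}$ and shows that the solutions are locally bounded. An example shows that the Lorentz exponent $2$ is optimal.}

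\tableofcontents

\section{Introduction}

This note deals with a linear first order system which is critical for elliptic theory and whose solutions are nevertheless regular, for an algebraic reason.

The model for such results is the theorem of Rivi\`ere \cite{Riv1} that $W^{1,2}$ solutions of
\[
-\Delta u=\Omega\cdot\nabla u
\]
in $2$ dimensions are continuous when $\Omega\in L^2$ is antisymmetric. Counterparts were found for fourth order systems in \cite{LR}, for
\begin{equation}\label{schr}
-\Delta v=\Omega\, v
\end{equation}
in \cite{Riv2}, and for nonlocal systems in \cite{DLR2,MS}. The usual tool in this subject is a change of gauge in the spirit of Uhlenbeck \cite{Uh}. In \cite{DLR1}, Da Lio and Rivi\`ere found a first order example in the plane, of the form $\p_z\ff=\Omega\,\overline{\ff}$. Together with Wettstein \cite{DLRW} they carried it over to dimensions $3$ and $4$, where $\p_z$ becomes a Dirac operator.

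We need some notation to state their result. Let $\Cl_m$ be the real Clifford algebra with unit $e_0=1$ and generators $e_1,\dots,e_m$, which anticommute and satisfy $e_i^2=-1$. We write $\xi\mapsto\hat\xi$ for the automorphism that changes the sign of each generator. We set $\bar e_0=e_0$, $\bar e_i=-e_i$ for $i\ge1$, and
\[
P:=\operatorname{span}_{\R}\{e_0,\dots,e_{m-1}\}\subset\Cl_{m-1}\subset\Cl_m\,.
\]
On $\R^m$, with coordinates $x_0,\dots,x_{m-1}$, the Dirac operator and its conjugate are
\[
\DL=\sum_{j=0}^{m-1}\bar e_j\,\p_{x_j}\,,\qquad \DB=\sum_{j=0}^{m-1}e_j\,\p_{x_j}\,,\qquad\mbox{so that}\quad \DL\DB=\DB\DL=\Delta\,.
\]

\begin{Th}[Da Lio, Rivi\`ere and Wettstein \cite{DLRW}]\label{old}
Let $m=3,4$ and let $\beta=\sum_j\beta_je_j\in W^{1,m/2}_{loc}(\R^m,P)$ satisfy
\begin{equation}\label{curl}
\p_{x_i}\beta_j-\p_{x_j}\beta_i=0\qquad\mbox{for }1\le i,j\le m-1\,.
\end{equation}
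If $\ff\in L^{m/(m-1)}(\R^m,\Cl_{m-1}\times\Cl_{m-1})$ solves
\begin{equation}\label{main-eq}
\DL\ff=\begin{pmatrix}0&\beta\\-\beta&0\end{pmatrix}\hat\ff\,,
\end{equation}
then $\ff\in L^q_{loc}(\R^m)$ for every $q<\infty$.\hfill$\Box$
\end{Th}

All equations are understood in the sense of distributions. The difficulty is that the right-hand side of \eqref{main-eq} is only in $L^1_{loc}$, so that inverting $\DL$ gains nothing. We shall prove the following statement.

\begin{Th}\label{main}
Let $m\ge3$, let $U\subset\R^m$ be open and let $\beta\in L^{(m,2)}_{loc}(U,P)$ satisfy \eqref{curl}. Then every solution $\ff\in L^{m/(m-1)}_{loc}(U,\Cl_{m-1}\times\Cl_{m-1})$ of \eqref{main-eq} belongs to $L^\infty_{loc}(U)$.\hfill$\Box$
\end{Th}

Theorem~\ref{main} contains Theorem~\ref{old}, because $W^{1,m/2}_{loc}\subset L^{(m,2)}_{loc}$ for $m=3,4$ (see Appendix~\ref{facts}).

\begin{Rm}
The space $L^{(m,2)}$ is also the one in which \cite{DLRW} works for $m=3,4$. That paper reports an extension of its method by Wettstein to $m\le 8$, based on the octonions.\hfill$\Box$
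\end{Rm}

\begin{Rm}
It is asked in \cite{DLRW} whether $\beta\in L^m_{loc}$ suffices in Theorem~\ref{old}. We show in Section~\ref{sharp} that it does not, and that the hypothesis $\beta\in W^{1,m/2}_{loc}$ does not suffice when $m\ge5$. That section plays no part in the proof of Theorem~\ref{main}.\hfill$\Box$
\end{Rm}

As in \cite{DLRW}, we use the unknown $\fg=\ff^1+\ff^2e_m\in\Cl_m$. Since $e_m\xi=\hat\xi e_m$ for $\xi\in\Cl_{m-1}$, we have $e_m\fg=\hat\ff^1e_m-\hat\ff^2$, and \eqref{main-eq} is equivalent to
\begin{equation}\label{eq-g}
\DL\fg+\beta e_m\,\fg=0\,.
\end{equation}
From this point, \cite{DLRW} constructs a $Spin(m+1)$-valued gauge by a continuity method, with a different gauge operator for $m=3$ and $m=4$. A Maxwell system then shows that the part of the potential left over is in $L^{(m,1)}$, and a nonlinear Hodge decomposition and Morrey estimates finish the proof.

We use none of these steps. Our starting point is that \eqref{curl} makes multiplication by $(\DL\beta)e_m$ {\em antisymmetric}. Hence, if $\phi$ solves the adjoint of \eqref{eq-g}, the derivatives of $\beta$ drop out of $\la\phi,\Delta\phi\ra$, and one is left with
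\[
-\Delta|\phi|^2\le\frac m2\,|\beta|^2|\phi|^2\,.
\]
As $|\beta|^2\in L^{(m/2,1)}_{loc}$, this forces $\phi$ to be locally bounded (Section~\ref{adjoint}). A bounded $\phi$ can be paired with the $L^1$ function $\beta e_m\fg$, and the theorem follows by duality (Section~\ref{proof}).

Several ingredients are borrowed. The closest in spirit is \cite{Riv2}, where a multiplier for \eqref{schr} is obtained after a change of gauge and is bounded by means of the maximum principle. Testing a very weak solution against regular solutions of the adjoint problem is a classical device, used for instance in Brezis's solution of Serrin's conjecture \cite{Br}. For Dirac equations with $L^m$ potentials, Borrelli and Frank \cite{BF} and Frank and Loss \cite{FL} use duality to improve the integrability of $L^p$ solutions with $p>m/(m-1)$, which excludes the endpoint considered here. Squaring the Dirac operator to estimate the modulus of a spinor is Bochner's method; see again \cite{FL}. Finally, the boundedness of scalar subsolutions goes back to Khas'minskii \cite{Kh} and to Aizenman and Simon \cite{AS}. We prove the version we need in Appendix~\ref{scalar}.

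\section{Boundedness for the Adjoint of (\ref{eq-g})}\label{adjoint}

We give $\Cl_m$ the scalar product for which the products $e_{i_1}\cdots e_{i_k}$, with $k\ge0$ and $1\le i_1<\dots<i_k\le m$, form an orthonormal basis. Left multiplication by such a product permutes the basis up to signs. It is therefore an isometry, and it is antisymmetric whenever its square is $-1$. This applies to $e_1,\dots,e_{m-1}$ and to $e_0e_m,\dots,e_{m-1}e_m$. In particular, the transpose of $a=\sum a_je_j\in P$ is $\bar a=\sum a_j\bar e_j$, and $\bar aa=|a|^2$. Thus, for $a\in P$ and $\xi,\xi'\in\Cl_m$,
\begin{equation}\label{alg}
|a\,\xi|=|a|\,|\xi|\,,\qquad \la ae_m\xi,\xi'\ra=-\la\xi,ae_m\xi'\ra\,.
\end{equation}
The formal adjoint of $\DL$ is $-\DB$, and that of $\DL+\beta e_m$ is $-(\DB+\beta e_m)$.

The goal of this section is the following result.

\begin{Prop}\label{bounded}
Let $m$, $U$ and $\beta$ be as in Theorem~\ref{main} and let $h\in C^\infty(U,\Cl_m)$. If $\phi\in L^{4m}_{loc}(U,\Cl_m)$ solves
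\begin{equation}\label{eq-phi}
\DB\phi+\beta e_m\,\phi=h\,,
\end{equation}
then $\phi\in L^\infty_{loc}(U)$.\hfill$\Box$
\end{Prop}

The exponent $4m$ is just a convenient large number. Note that $\beta\in L^m_{loc}$ and
\begin{equation}\label{holder}
\frac1m+\frac1{4m}<\frac12\,.
\end{equation}

\subsection{The Compensation}

The next lemma is the only place where \eqref{curl} is used.

\begin{Lm}\label{comp}
Let $\beta\in L^m_{loc}(U,P)$ satisfy \eqref{curl}. For every $\phi\in (W^{1,2}_{loc}\cap L^{4m}_{loc})(U,\Cl_m)$ and every $\zeta\in C_c^\infty(U,\R)$,
\begin{equation}\label{identity}
-\int\la\DB(\zeta\phi),\beta e_m\phi\ra=\sum_{j=0}^{m-1}\int\zeta\,\la\phi,\bar e_j\,\beta e_m\,\p_{x_j}\phi\ra\,.
\end{equation}
\end{Lm}

\noindent{\bf Proof of Lemma \ref{comp}.}
By \eqref{holder}, both sides are continuous with respect to $\beta\in L^m_{loc}$ and $\phi\in W^{1,2}_{loc}\cap L^{4m}_{loc}$. Since mollification preserves \eqref{curl}, we may assume that $\beta$ and $\phi$ are smooth. The left-hand side then equals $\int\zeta\la\phi,\DL(\beta e_m\phi)\ra$, and
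\[
\DL(\beta e_m\phi)=(\DL\beta)e_m\phi+\sum_{j=0}^{m-1}\bar e_j\,\beta e_m\,\p_{x_j}\phi\,.
\]
We compute
\[
\DL\beta=\sum_{j=0}^{m-1}\p_{x_j}\beta_j+\sum_{i=1}^{m-1}(\p_{x_0}\beta_i-\p_{x_i}\beta_0)\,e_i-\sum_{1\le i<j\le m-1}(\p_{x_i}\beta_j-\p_{x_j}\beta_i)\,e_ie_j\,.
\]
The last sum vanishes by \eqref{curl}. So $\DL\beta$ takes values in $P$, and $\la\phi,(\DL\beta)e_m\phi\ra=0$ by \eqref{alg}.\hfill$\Box$

\subsection{Reduction to a Scalar Inequality}

\noindent{\bf Proof of Proposition \ref{bounded}.}
By \eqref{holder} and \eqref{eq-phi}, both $\beta e_m\phi$ and $\DB\phi$ are in $L^2_{loc}$. For $v\in C_c^\infty$, integration by parts gives $\|\nabla v\|_{L^2}=\|\DB v\|_{L^2}$. Cutting off and mollifying $\phi$, we deduce that $\phi\in W^{1,2}_{loc}$.

Applying $\DL$ to \eqref{eq-phi} gives
\[
-\Delta\phi=\DL(\beta e_m\phi)-\DL h\qquad\mbox{in }W^{-1,2}_{loc}(U)\,.
\]
We test this with $\zeta\phi$, where $0\le\zeta\in C_c^\infty(U)$, and use Lemma~\ref{comp}:
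\begin{align*}
\int\zeta\,|\nabla\phi|^2+\frac12\int\nabla\zeta\cdot\nabla|\phi|^2
&=-\int\la\DB(\zeta\phi),\beta e_m\phi\ra-\int\zeta\,\la\phi,\DL h\ra\\
&\le\int\zeta\,\Big(\sqrt m\,|\beta|\,|\phi|\,|\nabla\phi|+|\DL h|\,|\phi|\Big)\\
&\le\int\zeta\,\Big(|\nabla\phi|^2+\frac m4\,|\beta|^2|\phi|^2+|\DL h|\,|\phi|\Big)\,.
\end{align*}
The terms $\int\zeta|\nabla\phi|^2$ cancel. Since $2|\phi|\le1+|\phi|^2$, the function $u:=1+|\phi|^2\in L^{2m}_{loc}$ satisfies
\[
-\Delta u\le Wu\,,\qquad W:=\frac m2\,|\beta|^2+|\DL h|\in L^{(m/2,1)}_{loc}(U)\,.
\]
By Lemma~\ref{sub} of Appendix~\ref{scalar}, $u$ is locally bounded.\hfill$\Box$

\section{The Proof of Theorem \ref{main}}\label{proof}

Let $\fg\in L^{m/(m-1)}_{loc}(U,\Cl_m)$ solve \eqref{eq-g}. This means that
\begin{equation}\label{weak}
\int\la\fg,\DB\psi+\beta e_m\psi\ra=0
\end{equation}
for all $\psi\in C_c^\infty(U,\Cl_m)$. The identity extends to every {\em bounded} $\psi$ with compact support in $U$ and $\DB\psi\in L^m$. Indeed, the mollifications $\psi_\varepsilon$ converge to $\psi$ boundedly and almost everywhere, $\DB\psi_\varepsilon\to\DB\psi$ in $L^m$, and $|\beta||\fg|\in L^1_{loc}$.

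\medskip
\noindent{\bf Claim.} {\it If $\fg\in L^p_{loc}(U)$ with $\frac m{m-1}\le p<m$, then $\fg\in L^{p^*}_{loc}(U)$, where $\frac1{p^*}=\frac1p-\frac1m$.}

\medskip
\noindent{\bf Proof of the Claim.}

\noindent{\bf Step 1.} We solve the adjoint equation. Let $T$ be the right inverse of $\DB$ given in \eqref{T}. By \eqref{HLS} and H\"older's inequality, for every ball $B\Subset U$ and $\frac m{m-1}<s<\infty$,
\[
\|T(\mathbf 1_B\,\beta e_m\phi)\|_{L^s(\R^m)}\le C_s\,\|\beta\|_{L^m(B)}\,\|\phi\|_{L^s(\R^m)}\,.
\]
The conjugate exponent $p'$ lies in this range of $s$. Around any given point of $U$, choose $B$ so small that
\begin{equation}\label{small}
C_s\,\|\beta\|_{L^m(B)}\le\tfrac12\qquad\mbox{for }s=p'\mbox{ and }s=4m\,.
\end{equation}
For $h\in C_c^\infty(B,\Cl_m)$, the map $\phi\mapsto Th-T(\mathbf 1_B\,\beta e_m\phi)$ is then a contraction of $(L^{p'}\cap L^{4m})(\R^m,\Cl_m)$. Its fixed point $\phi$ solves \eqref{eq-phi} in $B$. Since $\frac1{p'}+\frac1m=\frac1{(p^*)'}$, it satisfies
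\begin{equation}\label{est-phi}
\|\phi\|_{L^{p'}}\le2\,\|Th\|_{L^{p'}}\le 2\,C_{p'}\,\|h\|_{L^{(p^*)'}}\,.
\end{equation}

\noindent{\bf Step 2.} We test with this solution. By Proposition~\ref{bounded}, $\phi\in L^\infty_{loc}(B)$, and hence $\DB\phi=h-\beta e_m\phi\in L^m_{loc}(B)$. For $\eta\in C_c^\infty(B,\R)$ we may therefore take $\psi=\eta\phi$ in \eqref{weak}. Since $\DB\psi+\beta e_m\psi=\eta h+(\DB\eta)\phi$, we obtain from \eqref{est-phi}
\begin{equation}\label{dual}
\Big|\int\la\eta\fg,h\ra\Big|=\Big|\int\la\fg,(\DB\eta)\phi\ra\Big|\le 2\,C_{p'}\,\|\nabla\eta\|_{L^\infty}\,\|\fg\|_{L^p(B)}\,\|h\|_{L^{(p^*)'}}\,.
\end{equation}
As $h$ is arbitrary, $\eta\fg\in L^{p^*}$. This proves the Claim.\hfill$\Box$

\medskip
\noindent{\bf End of the proof of Theorem \ref{main}.}
Applying the Claim with $p=m/k$ for $k=m-1,\dots,2$ gives $\fg\in L^m_{loc}$. Applying it once more, with $p$ close to $m$, gives $\fg\in L^q_{loc}$ for every $q<\infty$. This is the conclusion of Theorem~\ref{old}.

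Finally, let $R$ be the reflection $x_0\mapsto-x_0$. Then $\fg\circ R\in L^{4m}_{loc}$ solves \eqref{eq-phi} with $h=0$ and with the potential $-\beta\circ R$, which again satisfies \eqref{curl}. By Proposition~\ref{bounded}, $\fg$ is locally bounded, and so is $\ff$.\hfill$\Box$

\begin{Rm}
For $p=m/(m-1)$, \eqref{small} and \eqref{dual} give an $\varepsilon$-regularity estimate: under the hypotheses of Theorem~\ref{main}, if $B_r\Subset U$ and $\|\beta\|_{L^m(B_r)}\le\varepsilon_0(m)$, then
\[
\|\fg\|_{L^{m/(m-2)}(B_{r/2})}\le C(m)\,r^{-1}\,\|\fg\|_{L^{m/(m-1)}(B_r)}\,.
\]
If $U=\R^m$, $\|\beta\|_{L^m(\R^m)}\le\varepsilon_0(m)$ and $\fg\in L^{m/(m-1)}(\R^m)$, letting $r\to\infty$ yields $\fg=0$. This recovers the bootstrap tests of \cite{DLRW}.\hfill$\Box$
\end{Rm}

\begin{Rm}
Condition \eqref{curl} can be relaxed to $\p_{x_i}\beta_j-\p_{x_j}\beta_i\in L^{(m/2,1)}_{loc}$ for $1\le i<j\le m-1$. Let $\kappa$ be the sum of the absolute values of these functions. Then \eqref{identity} acquires a term bounded by $\int|\zeta|\,\kappa\,|\phi|^2$, and one only has to add $2\kappa$ to $W$.\hfill$\Box$
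\end{Rm}

\section{Rougher Potentials and Higher Dimensions}\label{sharp}

The Lorentz exponent in Theorem~\ref{main} cannot be increased, even for real-valued potentials $\beta=\beta_0$, which satisfy \eqref{curl} trivially. For the role of $L^{(n,2)}$ in $n$-Laplace systems, and for counterexamples in that setting, see Martino and Schikorra \cite{MaS1,MaS2}.

\begin{Prop}\label{example}
Let $m\ge3$. There are a compactly supported real-valued $\beta$ and a solution $\ff\in L^{m/(m-1)}(\R^m)$ of \eqref{main-eq} such that:
\begin{itemize}
\item[(i.)] $\beta\in L^{(m,s)}(\R^m)$ for every $s>2$, and in particular $\beta\in L^m(\R^m)$;
\item[(ii.)] $\beta\in W^{1,m/2}(\R^m)$ if $m\ge5$;
\item[(iii.)] $\ff\notin L^q_{loc}(\R^m)$ for every $q>m/(m-1)$.\hfill$\Box$
\end{itemize}
\end{Prop}

\noindent{\bf Proof of Proposition \ref{example}.}

\noindent{\bf Step 1.} We first work in $B=B_{1/e}(0)$, with the usual radial ansatz for Dirac equations (see e.g.\ \cite{BF}). Let $r=|x|$, $t=\log(1/r)>1$, $\omega=r^{-1}\sum_jx_je_j$ and
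\[
G=r^{1-m}\big(a(t)\,\omega+b(t)\,e_m\big)\,,\qquad V=r^{-1}\lambda(t)\,,
\]
with $a,b,\lambda$ real. For $x\neq0$ we have $\DL r=\bar\omega$, $\DL(r^{1-m}\omega)=0$ and $e_m\omega=\bar\omega e_m$. Hence
\[
r^m\,(\DL G+Ve_mG)=-(a'+\lambda b)+\big(\lambda a-b'-(m-1)b\big)\,\bar\omega e_m\,.
\]
This vanishes if $\lambda=-a'/b$ and $(a^2+b^2)'=-2(m-1)b^2$. We take
\[
b=(m-1)^{-1/2}\,t^{-3/2}\,,\qquad a=(t^{-2}-b^2)^{1/2}\,,\qquad\lambda=-a'/b\,.
\]
Then $a'=O(t^{-2})$ and $a''=O(t^{-3})$, so that
\[
|G|=r^{1-m}\,t^{-1}\,,\qquad|V|\le C\,r^{-1}t^{-1/2}\,,\qquad|\nabla V|\le C\,r^{-2}t^{-1/2}\,.
\]
It follows that $G\in L^{m/(m-1)}(B)$, that $V\in L^{(m,s)}(B)$ for $s>2$, and that $\nabla V\in L^{m/2}(B)$ for $m\ge5$. Indeed, these assertions reduce to the integrability on $(1,\infty)$ of $t^{-m/(m-1)}$, $t^{-s/2}$ and $t^{-m/4}$ respectively. No higher power of $|G|$ is integrable near $0$.

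Cutting off the ball $B_\varepsilon$ produces in the equation an error whose $L^1$ norm is at most $C\varepsilon^{-1}\int_{B_{2\varepsilon}}|G|\le C\|G\|_{L^{m/(m-1)}(B_{2\varepsilon})}\to0$. So $\DL G+Ve_mG=0$ in $\mathcal D'(B)$. For the same reason $\nabla V$ is the distributional gradient of $V$.

\medskip
\noindent{\bf Step 2.} To get decay at infinity we combine several copies. Fix points $y_0,\dots,y_{2^m}$ at mutual distance at least $1$, and let $\rho>0$ be small. Choose $\chi\in C_c^\infty(B_{2\rho},[0,1])$ equal to $1$ on $B_\rho$, and $\eta\in C_c^\infty(B_\rho)$ equal to $1$ near $0$. Set
\[
\beta=\sum_k(\chi V)(\cdot-y_k)\,,\qquad G_k=(\eta G)(\cdot-y_k)\,,\qquad h_k=\DL G_k+\beta e_mG_k\,.
\]
Then (i.) and (ii.) hold, $h_k\in C_c^\infty(\R^m)$, and $\|\beta\|_{L^m}\to0$ as $\rho\to0$.

Let $\overline T$ be the right inverse of $\DL$ given in \eqref{T}. For small $\rho$, the contraction argument of Section~\ref{proof} gives $v_k\in L^m(\R^m)$ with $v_k=\overline TF_k$, where $F_k=h_k-\beta e_mv_k$. Each $F_k$ is integrable and compactly supported. Since $\dim\Cl_m=2^m$, there are real numbers $c_k$, not all zero, with $\sum_kc_k\int F_k=0$. The kernel of $\overline T$ is homogeneous of degree $1-m$ and smooth away from $0$, so $\sum_kc_kv_k=O(|x|^{-m})$ at infinity. Therefore $\fg=\sum_kc_k(G_k-v_k)$ lies in $L^{m/(m-1)}(\R^m)$ and solves \eqref{eq-g}. Near a point $y_k$ with $c_k\ne0$ it differs from $c_kG_k$ by an $L^m$ function, which gives (iii.).\hfill$\Box$

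\appendix

\section{Lorentz Spaces and Riesz Potentials}\label{facts}

We list the classical facts that are used without proof.

\paragraph{Lorentz spaces.} Let $v^*$ be the decreasing rearrangement of $|v|$ on $(0,\infty)$. By definition, $v\in L^{(p,s)}$ if $\int_0^\infty(\tau^{1/p}v^*(\tau))^s\,d\tau/\tau<\infty$. These spaces increase with $s$, and $L^{(p,p)}=L^p$. Directly from the definition, $v\in L^{(m,2)}$ if and only if $|v|^2\in L^{(m/2,1)}$. The rearrangement inequality of Hardy and Littlewood \cite[Chapter 3]{LL} reads
\begin{equation}\label{HL}
\int_{\R^m}|v|\,|w|\le\int_0^\infty v^*(\tau)\,w^*(\tau)\,d\tau\,.
\end{equation}
For $1<p<m$ one has $W^{1,p}(\R^m)\subset L^{(p^*,p)}(\R^m)$, see \cite{Pe,MP}. Hence $W^{1,m/2}_{loc}\subset L^{(m,m/2)}_{loc}\subset L^{(m,2)}_{loc}$ for $m=3,4$.

\paragraph{Riesz potentials.} Let $\Gamma(x)=c_m|x|^{2-m}>0$ be the fundamental solution of $-\Delta$ on $\R^m$, $m\ge3$. The operators
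\begin{equation}\label{T}
Tv=-\sum_{j=0}^{m-1}\bar e_j\,(\p_{x_j}\Gamma*v)\,,\qquad\overline Tv=-\sum_{j=0}^{m-1}e_j\,(\p_{x_j}\Gamma*v)
\end{equation}
satisfy $\DB Tv=v$ and $\DL\overline Tv=v$. Their kernels are bounded by $C|x|^{1-m}$, so the Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL} gives
\begin{equation}\label{HLS}
\|Tv\|_{L^s}+\|\overline Tv\|_{L^s}\le C_s\,\|v\|_{L^{ms/(m+s)}}\qquad\mbox{for }\frac m{m-1}<s<\infty\,,
\end{equation}
with $C_s$ depending only on $m$ and $s$.

\section{A Result on Scalar Subsolutions}\label{scalar}

The following is a form of the subsolution estimate for potentials in the Kato class \cite{AS}.

\begin{Lm}\label{sub}
Let $m\ge3$, $0\le W\in L^{(m/2,1)}_{loc}(U)$ and $0\le u\in L^{2m}_{loc}(U)$. If $-\Delta u\le Wu$ in $\mathcal D'(U)$, then $u\in L^\infty_{loc}(U)$.
\end{Lm}

\noindent{\bf Proof of Lemma \ref{sub}.}
Note that $Wu\in L^1_{loc}$, because $\frac2m+\frac1{2m}<1$. Since $\Gamma^*(\tau)=c\,\tau^{2/m-1}$, inequality \eqref{HL} gives, for balls $B\subset B'\Subset U$,
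\[
\sup_{\R^m}\,\Gamma*(\mathbf 1_BW)\le c\int_0^{|B|}\tau^{2/m-1}\,(\mathbf 1_{B'}W)^*(\tau)\,d\tau\,.
\]
The right-hand side tends to $0$ with $|B|$. So every point of $U$ is the centre of a ball $B$ for which, after replacing $W$ by $\mathbf 1_BW$,
\begin{equation}\label{kato}
\Gamma*W\le\tfrac12\qquad\mbox{on }\R^m\,.
\end{equation}
Let $0\le\zeta\in C_c^\infty(B)$ and $w=\zeta u$. Then
\[
-\Delta w\le Ww+F\quad\mbox{in }\mathcal D'(\R^m)\,,\qquad F:=u\,\Delta\zeta-2\operatorname{div}(u\nabla\zeta)\,.
\]
The kernels $\Gamma$ and $\nabla\Gamma$ are in $L^{2m/(2m-1)}$ near the origin and are bounded away from it. By H\"older's inequality, $M:=\|\Gamma*F\|_{L^\infty}$ is finite. All terms of the differential inequality have compact support, so we may convolve it with $\Gamma\ge0$ and get
\[
w\le\Gamma*(Ww)+M\qquad\mbox{a.e.}
\]
Set $z=(w-2M)_+$. Inserting $w\le z+2M$ on the right and using \eqref{kato}, we find $w\le\Gamma*(Wz)+2M$, that is,
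\[
z\le\Gamma*(Wz)\,.
\]
We multiply by $W$ and integrate. By Fubini's theorem and \eqref{kato},
\[
\int Wz\le\int Wz\;(\Gamma*W)\le\frac12\int Wz<\infty\,.
\]
Hence $Wz=0$ almost everywhere, and then $z\le\Gamma*(Wz)=0$. Thus $\zeta u\le2M$.\hfill$\Box$

\end{document}
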